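\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Optimal estimation of Minkowski tensors from digital images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a black-and-white image with pixel size $a$ determines the Minkowski tensors of a $\delta$-regular set in $\R^d$. If the grid is in random position, the minimax mean error has the exact order $a^{2d/(d+1)}$ for every tensor that does not reduce to volume tensors or the Euler characteristic. The lower bound holds for all algorithms, and the Voronoi-based estimator of Hug, Kiderlen and Svane attains it. For smoother sets the optimal exponent tends to $d$. For smooth convex bodies of positive curvature, exponents arbitrarily close to $2-2^{1-d}$ can be reached in every position of the grid.
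\end{abstract}

\section{Introduction}

Minkowski tensors summarize the size, position and anisotropy of a compact set $K\subseteq\R^d$. Those of rank zero are the intrinsic volumes, among them volume, surface area and Euler characteristic. In applications they often have to be computed from a black-and-white image. Such an image is the set $K\cap\Gamma$, where $\Gamma$ is a grid of pixel midpoints with spacing $a$. An estimator is \emph{multigrid convergent} if its error tends to zero with $a$.

Estimators that count local pixel configurations generally fail this test \cite{svane}. Hug, Kiderlen and Svane \cite{HKS}, building on \cite{chazal,merigot}, used the Voronoi cells of $K\cap\Gamma$ to construct multigrid convergent estimators $\hat\Phi_k^{r,s}$ for all Minkowski tensors $\Phi_k^{r,s}$. For $\delta$-regular sets, along whose boundary a ball of radius $\delta$ can roll on either side, they bounded the error by $O(a)$ for the intrinsic volumes and by $O(\sqrt a)$ for the other tensors. Later work has treated less regular sets \cite{CC,HKP}, with error bounds that are at best linear. These bounds use only that the sample is close to $K$ in the Hausdorff metric, and from this information a linear bound is all one can get.

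The purpose of this paper is to find the precision that the image itself allows, and an estimator that achieves it. An error of order $a$ is unavoidable when a flat part of $\partial K$ is aligned with the grid. As is customary in stereology, we remove such coincidences by giving the grid a uniformly random rotation and translation. The set $K$ is not random and the image is free of noise. Our main result, Corollary \ref{main}, states that
\begin{equation}\label{intro}
c\,a^{\frac{2d}{d+1}}\le \inf_T\sup_K \E\big|T-\Phi_k^{r,s}(K)\big|
\le \sup_K\E\big|\hat\Phi_k^{r,s}(K\cap\Gamma)-\Phi_k^{r,s}(K)\big|\le C\,a^{\frac{2d}{d+1}}.
\end{equation}
Here $K$ runs through the $\delta$-regular subsets of a large ball and $T$ through \emph{all} functions of the image. The lower bound holds for every Minkowski tensor except those that vanish or reduce to volume tensors or the Euler characteristic. Thus the best possible error is of order $a^{4/3}$ for the perimeter in the plane, and of order $a^{3/2}$ for surface area and total mean curvature in space. The Voronoi-based estimator attains it without modification.

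For smoother objects the image contains much more information. If the boundary is of class $C^m$, it determines the set up to a symmetric difference of the exact order $a^{md/(m+d-1)}$, and all Minkowski tensors at least as well. The optimal exponent for the tensors tends to $d$ as $m\to\infty$. If $K$ is in addition convex with positive curvature, no randomization is needed to get an exponent close to $2-2^{1-d}$.

The upper bound in \eqref{intro} comes from an estimate that involves only an average over $\partial K$ of a parabolic distance to the sample. This distance is governed by how well the normal direction can be approximated by dual lattice vectors. For the lower bound we observe that the grid points very close to a flat face are typically far apart. If the face carries small independent random ripples, the image depends only on the distribution of their height at single points. We construct two kinds of ripples for which these distributions agree while the Minkowski tensors differ.

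Sections \ref{minkowski} and \ref{construction} introduce the tensors, the image model and the estimator. The upper bound is proved in Section \ref{convergence} and the lower bound in Section \ref{lower}. Smooth sets are the subject of Section \ref{smooth}. In Section \ref{known} we relate the results to earlier work and say what remains open.

\section{Minkowski tensors}\label{minkowski}

Throughout, $d\ge2$ and $n=d-1$. We write $y=(y',y_d)\in\R^n\times\R$ for points of $\R^d$, $B(x,R)$ for closed balls and $\Ha^j$ for Hausdorff measures. The unit ball of $\R^j$ has volume $\kappa_j$ and surface area $\omega_j$. For a nonempty compact set $K$, let $d_K$ be the distance function, $K^R=\{d_K\le R\}$, and $b_K=d_K-d_{\R^d\setminus K}$ the signed distance. The metric projection $p_K$ is defined almost everywhere, and $\nabla d_K^2(y)=2(y-p_K(y))$. Products $x^ru^s$ are symmetric tensor products. The norm $|T|$ of a tensor is the supremum of its absolute values on unit vectors.

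By scaling, it suffices to treat $\delta=1$. We call a nonempty compact set $K$ \emph{regular} if for each $x\in\partial K$ there is a unit vector $\nu(x)$ such that $B(x-\nu(x),1)\subseteq K$ and the interior of $B(x+\nu(x),1)$ misses $K$. The second condition says that
\begin{equation}\label{reach}
2\langle z-x,\nu(x)\rangle\le|z-x|^2\qquad(z\in K).
\end{equation}
Let $\Reg$ be the class of regular subsets of $B(0,\rho)$. The radius $\rho$ is fixed, and large enough to accommodate the examples in our lower bounds.

We use the following standard facts; see \cite{federer,RZ}. The boundary of $K\in\Reg$ is a $C^{1,1}$ hypersurface with outer normal $\nu$. The Weingarten map $D\nu$ exists almost everywhere and has eigenvalues in $[-1,1]$. The normal coordinates $(x,t)\mapsto x+t\nu(x)$ map $\partial K\times(-1,1)$ bijectively onto $\{|b_K|<1\}$, with Jacobian $\det(I+tD\nu)$, and $b_K(x+t\nu(x))=t$. For $R<1$, the maps $p_K$ on $K^R$ and $\nabla b_K$ on $\{|b_K|\le R\}$ are Lipschitz with constants depending only on $R$. The area $\Ha^n(\partial K)$ is bounded above and away from zero on $\Reg$. Finally, $K$ is a union of closed unit balls and its complement is a union of open unit balls.

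Let $\sigma_j(A)$ be the sum of the principal $j\times j$ minors of a matrix $A$, with $\sigma_0=1$. For $0\le k\le n$ and integers $r,s\ge0$, the \emph{Minkowski tensors} of $K\in\Reg$ are
\begin{equation}\label{tensors}
\Phi_k^{r,s}(K)=\frac1{r!\,s!\,\omega_{d-k+s}}\int_{\partial K}x^r\nu(x)^s\,\sigma_{n-k}(D\nu(x))\,\Ha^n(dx).
\end{equation}
The \emph{volume tensors} are $\Phi_d^{r,0}(K)=\frac1{r!}\int_Kx^r\,dx$, and $\Phi_d^{r,s}=0$ for $s\ge1$. The numbers $\Phi_k^{0,0}(K)$ are the intrinsic volumes.

We call $\Phi_d^{r,s}$, $\Phi_{d-1}^{r,1}$, $\Phi_k^{0,1}$ and $\Phi_0^{0,s}$ the \emph{elementary} tensors. By the divergence theorem, $\Phi_{d-1}^{r,1}$ is a linear function of a volume tensor. Moreover, $\Phi_k^{0,1}=0$, and $\Phi_0^{0,s}$ is a fixed tensor times the Euler characteristic. A non-elementary tensor has $k\le n$ and satisfies
\begin{equation}\label{nonel}
(r\ge1\text{ and }k\le n-1)\qquad\text{or}\qquad(s\ne1\text{ and }k\ge1).
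\end{equation}

\section{Digital images and the estimator}\label{construction}

\subsection{The image model}

Fix a lattice $\La\subseteq\R^d$ of determinant one, with dual lattice $\La^*$. The \emph{grid} with spacing $a$ and \emph{position} $(\vartheta,\tau)\in SO(d)\times\R^d/\La$ is
\[
\Gamma=a\vartheta(\La+\tau).
\]
A grid point is \emph{black} if it lies in $K$ and \emph{white} otherwise. The grid is in \emph{random position} if $(\vartheta,\tau)$ is distributed according to Haar measure. A Borel set $A$ then contains $a^{-d}\Ha^d(A)$ grid points on average. An \emph{estimator} is any measurable function of $a,\vartheta,\tau$ and $K\cap\Gamma$.

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $d,\rho,\La,r,s$ and the other parameters declared fixed, but not on $K$, $a$ or the position. The spacing $a$ is always assumed to be smaller than such a constant.

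For $K\in\Reg$, the description of $K$ and its complement as unions of unit balls shows that each point of $K$ is within $Ca$ of a black point, and each point outside $K$ is within $Ca$ of a white point. In particular,
\begin{equation}\label{crude}
\|b_K-b_{K'}\|_\infty\le Ca\quad\text{if $K,K'\in\Reg$ and $K\cap\Gamma=K'\cap\Gamma$.}
\end{equation}

\subsection{The Voronoi-based estimator}

Following \cite{HKS}, put
\[
\mathcal V_R^{r,s}(K_0)=\int_{K_0^R}p_{K_0}(y)^r\,(y-p_{K_0}(y))^s\,dy
\]
for any nonempty compact set $K_0$. When $K_0$ is finite, this is a sum of polynomial integrals over its Voronoi cells, truncated at radius $R$. For $K\in\Reg$ and $R<1$, normal coordinates give the Steiner formula
\begin{equation}\label{steiner}
\mathcal V_R^{r,s}(K)=r!\,s!\sum_{j=0}^d\kappa_{j+s}R^{j+s}\,\Phi_{d-j}^{r,s}(K).
\end{equation}
Fix $0<R_0<\dots<R_d<1$. The equations \eqref{steiner} for these radii form an invertible linear system. Hence $\Phi_k^{r,s}(K)=\sum_ic_{ki}\mathcal V_{R_i}^{r,s}(K)$ with coefficients independent of $K$. The estimator of \cite{HKS} is
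\begin{equation}\label{est}
\hat\Phi_k^{r,s}(K_0)=\sum_{i=0}^dc_{ki}\,\mathcal V_{R_i}^{r,s}(K_0),
\end{equation}
evaluated at $K_0=K\cap\Gamma$.

\section{Convergence properties}\label{convergence}

We first bound the error of \eqref{est} for an arbitrary subset of $K$. The grid enters in Section \ref{latt}.

\subsection{An averaged error bound}

For $K\in\Reg$, a nonempty compact set $K_0\subseteq K$ and $x\in\partial K$, define
\[
g(x)=\min_{z\in K_0}\big(|z-x|^2+|\langle z-x,\nu(x)\rangle|\big).
\]
A tangential displacement of a sample point counts here only through its square.

\begin{proposition}\label{average}
If $K\in\Reg$ and $K_0\subseteq K\subseteq K_0^{R_0}$, then
\[
\big|\hat\Phi_k^{r,s}(K_0)-\Phi_k^{r,s}(K)\big|\le CJ,\qquad\text{where}\quad J=\int_Kd_{K_0}^2\,dy+\int_{\partial K}g\,d\Ha^n.
\]
\end{proposition}

\begin{proof}
It suffices to show $|\mathcal V_R^{r,s}(K_0)-\mathcal V_R^{r,s}(K)|\le CJ$ for $R\in\{R_0,\dots,R_d\}$. Write $p=p_K$, $p_0=p_{K_0}$ and $v=\frac12(d_{K_0}^2-d_K^2)$. Then $v\ge0$ is Lipschitz and $\nabla v=p-p_0$ almost everywhere. On $K$ we have $|p-p_0|^2=2v=d_{K_0}^2$. For $y=x+t\nu(x)$ with $0\le t\le R$ and for $z\in K_0$,
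\[
|y-z|^2-t^2=|z-x|^2-2t\langle z-x,\nu(x)\rangle.
\]
Minimizing over $z$ and using \eqref{reach}, we get
\[
(1-R)\,|p(y)-p_0(y)|^2\le2v(y)\le2g(x).
\]
A point $y\in K^R\setminus K_0^R$ lies outside $K$, and its normal coordinates satisfy $R^2-t^2<2v(y)\le2g(x)$. Thus $R-t\le2g(x)/R$. Integration in normal coordinates now yields
\begin{equation}\label{three}
\int_{K^R}\big(v+|p-p_0|^2\big)\,dy+\int_{\partial K^R}v\,d\Ha^n+\Ha^d(K^R\setminus K_0^R)\le CJ.
\end{equation}

Let $F(y,z)$ be a coordinate of $z^r(y-z)^s$. The vector field $Y(y)=\nabla_zF(y,p(y))$ is bounded and Lipschitz on $K^R$. By Taylor's formula and \eqref{three},
\[
\int_{K_0^R}F(y,p_0(y))\,dy-\int_{K^R}F(y,p(y))\,dy=-\int_{K^R}\langle Y,\nabla v\rangle\,dy+O(J).
\]
The set $K^R$ has a $C^1$ boundary. The divergence theorem therefore bounds the last integral by $C\int_{K^R}v\,dy+C\int_{\partial K^R}v\,d\Ha^n\le CJ$.
\end{proof}

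\subsection{Grid points near the boundary}\label{latt}

For a unit vector $u$, let $\xi_{u^\perp}$ be the projection of $\xi$ onto $u^\perp$. With $1/0=\infty$, put
\[
\gamma_a(u)=\max_{\xi\in\La^*\setminus\{0\}}\min\Big\{\frac a{|\xi|},\frac{a^2}{|\xi_{u^\perp}|^2}\Big\}.
\]
This quantity is nondecreasing in $a$, and $ca^2\le\gamma_a(u)\le Ca$.

We need Khinchin's flatness theorem \cite[Chapter VII]{barvinok}: if a convex body misses a translate of a lattice, there is a nonzero vector $\eta$ of the dual lattice such that $\langle\eta,\cdot\rangle$ varies on the body by at most a constant depending only on $d$.

\begin{lemma}\label{flat}
If $K\in\Reg$ and $K_0=K\cap\Gamma$, then $g(x)\le C\gamma_a(\vartheta^{-1}\nu(x))$ for all $x\in\partial K$.
\end{lemma}

\begin{proof}
Let $\nu=\nu(x)$ and $0<t\le1/2$. The cylinder
\[
Z=\{x-\lambda\nu+v\mid t/2\le\lambda\le t,\ v\perp\nu,\ |v|^2\le t/2\}
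\]
lies in $B(x-\nu,1)\subseteq K$. If it contains a grid point, then $g(x)\le2t$. Otherwise there is a vector $\eta=a^{-1}\vartheta\xi$ with $\xi\in\La^*\setminus\{0\}$ and
\[
\tfrac t2|\langle\eta,\nu\rangle|+\sqrt{2t}\,|\eta_{\nu^\perp}|\le C.
\]
Then $t\le C/|\eta|$ and $t\le C/|\eta_{\nu^\perp}|^2$, so $t\le C_1\gamma_a(\vartheta^{-1}\nu)$ for a constant $C_1$. The choice $t=2C_1\gamma_a(\vartheta^{-1}\nu)$, which is admissible for small $a$, excludes this case.
\end{proof}

Counting lattice points in dyadic shells gives
\begin{equation}\label{sum}
\sum_{\xi\in\La^*,\ 0<|\xi|\le M}|\xi|^{-n}\le CM\qquad(M>0).
\end{equation}

\begin{lemma}\label{tail}
If $u$ is uniformly distributed on the unit sphere, then for all $t>0$
\[
\Pb(\gamma_a(u)>t)\le Ca^dt^{-\frac{d+1}2},\qquad\text{and}\qquad\E\gamma_a(u)\le Ca^{\frac{2d}{d+1}}.
\]
\end{lemma}

\begin{proof}
If $\gamma_a(u)>t$, some $\xi$ with $0<|\xi|<a/t$ satisfies $|\xi_{u^\perp}|<a/\sqrt t$. For a given $\xi$, this has probability at most $C(a/(\sqrt t\,|\xi|))^n$. By \eqref{sum}, these probabilities add up to at most $Ca^nt^{-n/2}\cdot a/t$. The second claim follows by integrating over $t\ge a^{2d/(d+1)}$.
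\end{proof}

\subsection{The convergence theorem}

\begin{thm}\label{upper}
Let $K\in\Reg$, $0\le k\le d$ and $r,s\ge0$. In every position of the grid, the error $e_a=|\hat\Phi_k^{r,s}(K\cap\Gamma)-\Phi_k^{r,s}(K)|$ satisfies
\begin{equation}\label{instance}
e_a\le C\int_{\partial K}\gamma_a(\vartheta^{-1}\nu(x))\,\Ha^n(dx)\le Ca.
\end{equation}
In random position,
\[
\E e_a\le Ca^{\frac{2d}{d+1}}\qquad\text{and}\qquad\Pb(e_a>t)\le Ca^dt^{-\frac{d+1}2}\quad(t>0).
\]
For almost every fixed $\vartheta$, we have $\sup_\tau e_a=O\big(a^{2d/(d+1)}\log(1/a)\big)$ as $a\to0$.
\end{thm}

\begin{proof}
Let $X_a$ be the integral in \eqref{instance}. Since $d_{K\cap\Gamma}\le Ca$ on $K$ and $X_a\ge ca^2$, Proposition \ref{average} and Lemma \ref{flat} give \eqref{instance}. In random position, $\vartheta^{-1}\nu(x)$ is uniformly distributed for each $x$, so Lemma \ref{tail} gives the bound for the mean.

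With $A=\Ha^n(\partial K)$ we have $X_a\le At+\int_{\partial K}(\gamma_a(\vartheta^{-1}\nu)-t)_+\,d\Ha^n$. By Lemma \ref{tail}, the last integral has mean at most $CAa^dt^{1-(d+1)/2}$. Markov's inequality gives $\Pb(X_a>2At)\le Ca^dt^{-(d+1)/2}$, and the tail bound follows.

For $a=2^{-i}$, the event $X_a>i\,a^{2d/(d+1)}$ thus has probability at most $Ci^{-(d+1)/2}$. The last claim follows from the Borel--Cantelli lemma, as $X_a$ is monotone in $a$ and independent of $\tau$.
\end{proof}

\begin{remark}\label{det}
Curvature can take the place of randomness. If the image of $\Ha^n$ under $\nu$ has a bounded density on the sphere, then \eqref{instance} and Lemma \ref{tail} give $e_a=O(a^{2d/(d+1)})$ uniformly over all positions. This applies to $C^2$ convex bodies with positive curvature. Furthermore, $\gamma_a(u)/a\to0$ unless $u$ is parallel to a dual lattice vector. By dominated convergence, $e_a=o(a)$ for fixed $\vartheta$ unless a part of $\partial K$ of positive area has its normal parallel to a vector of $\vartheta\La^*$.
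\end{remark}

\section{Lower bounds for arbitrary estimators}\label{lower}

We now construct two random sets whose images cannot be told apart, and deduce that the rate in Theorem \ref{upper} is optimal.

\subsection{Ripples on a flat face}

Fix a convex body $K_*\subseteq\{y_d\le2\}$ whose boundary is $C^\infty$, has principal curvatures at most $1/2$, and contains $[0,1]^n\times\{2\}$. For a smooth function $h\ge0$ supported in $(0,1)^n$, let
\[
K_h=K_*\cup\{y\mid y'\in[0,1]^n,\ 2\le y_d\le2+h(y')\}.
\]
This is the image of $K_*$ under $y\mapsto y+\zeta(y_d)h(y')e_d$, where $\zeta$ is a fixed smooth function supported in $(1,3)$ with $\zeta(2)=1$. If $\|h\|_{C^2}$ is small, this map is a diffeomorphism that takes balls of radius $2$ to convex bodies with principal curvatures at most $1$. Blaschke's rolling theorem then shows that $K_h\in\Reg$.

Let $\chi:\R^n\to[0,1]$ be smooth, not identically zero and supported in $(0,1)^n$. We choose it to be a nonincreasing function of the distance from the center of the cube. Let $\phi$ be its $\Z^n$-periodic extension. For $\lambda\ge0$ and $U$ uniformly distributed in $[0,1]^n$, define the random function
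\[
f_{\lambda,U}(x)=\chi(x)\,\phi(\lambda x+U).
\]
For a given $j\in\{0,\dots,n\}$, put
\[
I_1(f)=\int_{\R^n}f\,\sigma_j(-\nabla^2f)\,dx,\qquad I_2(f)=\int_{\R^n}|\nabla f|^2\,\sigma_j(-\nabla^2f)\,dx.
\]

\begin{lemma}\label{ripple}
For each $x$, the distribution of $f_{\lambda,U}(x)$ does not depend on $\lambda$. The means $\E I_1(f_{\lambda,U})$ and $\E I_2(f_{\lambda,U})$ are polynomials in $\lambda$. The first is nonconstant if $j\ge1$, and the second is nonconstant if $j\le n-1$.
\end{lemma}

\begin{proof}
For each $x$, the point $\lambda x+U$ is uniform modulo $\Z^n$. This proves the first claim. Together with the product rule, it shows that the means are polynomials. The coefficient of $\lambda^{2j}$ in the first is $I_1(\chi)\int\chi^{j+1}$, and the coefficient of $\lambda^{2j+2}$ in the second is $I_2(\chi)\int\chi^{j+2}$.

Write $\chi=F(t)$, where $t$ is the distance from the center, and let $q=-F'(t)/t\ge0$. The eigenvalues of $-\nabla^2\chi$ are $(tq)'$ and, with multiplicity $n-1$, $q$. Hence
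\[
\sigma_j(-\nabla^2\chi)=\frac1n\binom nj\,t^{1-n}\,(t^nq^j)'.
\]
Polar coordinates and integration by parts give
\begin{align*}
I_1(\chi)&=\kappa_n\binom nj\int_0^\infty F\,(t^nq^j)'\,dt=\kappa_n\binom nj\int_0^\infty t^{n+1}q^{j+1}\,dt,\\
I_2(\chi)&=\kappa_n\binom nj\int_0^\infty t^2q^2(t^nq^j)'\,dt=\kappa_n\binom nj\frac{2(n-j)}{j+2}\int_0^\infty t^{n+1}q^{j+2}\,dt.
\end{align*}
The first number is positive, and so is the second when $j<n$.
\end{proof}

Let $1/w$ be an integer. Divide $[0,1)^n$ into the $w^{-n}$ cubes $Q_i=q_i+[0,w)^n$, and call the sets $Q_i\times[2,2+w^2]$ \emph{boxes}. Let $\mathcal E_w$ be the set of positions for which any two grid points $y,z$ in the same box satisfy
\begin{equation}\label{steep}
|y_d-z_d|\ge w\,|y'-z'|.
\end{equation}

\begin{proposition}\label{key}
Let $\Phi_k^{r,s}$ be non-elementary and let $w$ be sufficiently small. For every probability distribution of the position and every estimator $T$, there is a set $K\in\Reg$ with
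\[
\Pb\big(|T-\Phi_k^{r,s}(K)|\ge cw^2\big)\ge\tfrac13\Pb(\mathcal E_w).
\]
\end{proposition}

\begin{proof}
Let $j=n-k$ and
\[
P_\eps(f)=r\,\eps^{j+1}I_1(f)+(1-s)\,\eps^{j+2}I_2(f).
\]
By \eqref{nonel} and Lemma \ref{ripple}, there is a $\lambda_1>0$ such that $\E P_\eps(f_{\lambda_1,U})-\E P_\eps(f_{0,U})$ is a nonzero polynomial in $\eps$. For $\lambda\in\{0,\lambda_1\}$, define a random function $h$ by
\[
h(y')=\eps w^2f_{\lambda,U_i}\big((y'-q_i)/w\big)\qquad(y'\in Q_i),
\]
where the $U_i$ are independent copies of $U$, independent of the position. Fix $\eps>0$, not depending on $w$, such that this polynomial does not vanish at $\eps$ and such that always
\[
0\le h\le w^2,\qquad|\nabla h|\le w,\qquad K_h\in\Reg.
\]
Let $\Pb_\lambda$ be the joint distribution of $h$ and the position.

\emph{The images agree.} Fix a position in $\mathcal E_w$. Only the colors of grid points in the boxes are random, and the colorings of different boxes are independent. A point $y$ in a box is black if and only if $y_d-2\le h(y')$. By \eqref{steep} and $|\nabla h|\le w$, every grid point that is lower than a black point of the same box is black. So the coloring of a box is determined by its number of black points. This number is at least $l$ exactly when the $l$th lowest point is black. By Lemma \ref{ripple}, the probability of this event does not depend on $\lambda$. Thus $K_h\cap\Gamma$ has the same conditional distribution for both values of $\lambda$.

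\emph{The tensors differ.} Let $\varphi(K)=\Phi_k^{r,s}(K)(e_d,\dots,e_d)$ and $W=\sqrt{1+|\nabla h|^2}$. In the coordinates $y'$, the graph of $2+h$ has area element $W\,dy'$, normal $(-\nabla h,1)/W$ and Weingarten map $-D(\nabla h/W)$. With $c_0$ the constant in \eqref{tensors},
\[
\varphi(K_h)-\varphi(K_*)=c_0\int_{[0,1]^n}\big((2+h)^rW^{1-s}-2^r\big)\,\sigma_j\big(-D(\nabla h/W)\big)\,dy'.
\]
For $j=0$, the subtracted term is the contribution of the flat face. For $j\ge1$ that face contributes nothing, and the subtracted term integrates to zero, being a sum of Jacobian minors of a compactly supported map. The first factor of the integrand equals $2^{r-1}(rh+(1-s)|\nabla h|^2)+O(w^4)$. Also $D(\nabla h/W)=\nabla^2h+O(w^2)$, and $\nabla^2h$ is bounded. Hence
\begin{equation}\label{expand}
\varphi(K_h)=\varphi(K_*)+2^{r-1}c_0\,w^2\cdot w^n\sum_iP_\eps(f_{\lambda,U_i})+O(w^4).
\end{equation}
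Let $\varphi_\lambda=\varphi(K_*)+2^{r-1}c_0w^2\,\E P_\eps(f_{\lambda,U})$. Then $|\varphi_0-\varphi_{\lambda_1}|=4c_1w^2$ for a constant $c_1>0$. Formula \eqref{expand} contains an average of $w^{-n}$ independent bounded variables. By Chebyshev's inequality, for small $w$,
\begin{equation}\label{conc}
\Pb_\lambda\big(|\varphi(K_h)-\varphi_\lambda|>c_1w^2\big)\le\tfrac16.
\end{equation}

\emph{Conclusion.} The two events $|T(e_d,\dots,e_d)-\varphi_\lambda|<2c_1w^2$, for $\lambda\in\{0,\lambda_1\}$, are disjoint. On $\mathcal E_w$, the distribution of $T$ does not depend on $\lambda$. So for one of the two values,
\[
\Pb_\lambda\big(\mathcal E_w\text{ and }|T(e_d,\dots,e_d)-\varphi_\lambda|\ge2c_1w^2\big)\ge\tfrac12\Pb(\mathcal E_w).
\]
The event in \eqref{conc} is independent of $\mathcal E_w$. Therefore $|T-\Phi_k^{r,s}(K_h)|\ge c_1w^2$ with probability at least $(\frac12-\frac16)\Pb(\mathcal E_w)$. By Fubini's theorem, the same holds for some fixed $h$.
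\end{proof}

\subsection{The optimal speed of convergence}

\begin{thm}\label{lowerthm}
Let $\Phi_k^{r,s}$ be non-elementary and let $T$ be any estimator.
\begin{enumerate}
\item[(i)] In random position, $\sup_{K\in\Reg}\Pb\big(|T-\Phi_k^{r,s}(K)|\ge ca^{2d/(d+1)}\big)\ge1/4$.
\item[(ii)] In random position and for $d=2$, $\sup_{K\in\Reg}\Pb\big(|T-\Phi_k^{r,s}(K)|\ge ca\big)\ge c\sqrt a$.
\item[(iii)] For some position and some $K\in\Reg$, we have $|T-\Phi_k^{r,s}(K)|\ge ca$.
\end{enumerate}
\end{thm}

\begin{proof}
In each case we apply Proposition \ref{key}.

(i) Two distinct grid points in one box differ by a vector $a\vartheta\ell$, where $\ell\in\La$, $0<|\ell|\le\sqrt d\,w/a$ and $|\langle a\vartheta\ell,e_d\rangle|\le w^2$. For a given $\ell$, the last condition has probability at most $Cw^2/(a|\ell|)$. Summing over $\ell$ gives
\[
1-\Pb(\mathcal E_w)\le C\,\frac{w^2}a\Big(\frac wa\Big)^{d-1}=Cw^{d+1}a^{-d}.
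\]
This is at most $1/4$ when $w$ is comparable to a small multiple of $a^{d/(d+1)}$.

(ii) Fix a nonzero $\ell\in\La$. The grid lies on lines parallel to $\vartheta\ell$ whose mutual distances are at least $ca$. With probability at least $cw$, these lines have slope in $[w,2w]$. A box then has width at most $3w^2$ perpendicular to them. If $w$ is comparable to a small multiple of $\sqrt a$, each box meets at most one line, and \eqref{steep} holds.

(iii) Let $w$ be as in (ii). Choose the position so that the grid lies in horizontal hyperplanes that miss the slab $2\le y_d\le2+w^2$. This position belongs to $\mathcal E_w$.
\end{proof}

\begin{corollary}\label{main}
Let $\Phi_k^{r,s}$ be non-elementary and let the grid be in random position. Then
\[
c\,a^{\frac{2d}{d+1}}\le\inf_T\sup_{K\in\Reg}\E\big|T-\Phi_k^{r,s}(K)\big|\le C\,a^{\frac{2d}{d+1}}.
\]
The minimax root mean square error has the exact order $a^{5/4}$ for $d=2$ and $a^{2d/(d+1)}$ for $d\ge4$. For $d=3$ it lies between $ca^{3/2}$ and $Ca^{3/2}\sqrt{\log(1/a)}$. All the upper bounds hold for the Voronoi-based estimator.
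\end{corollary}

\begin{proof}
Combine Theorems \ref{upper} and \ref{lowerthm}. For the upper bounds in mean square, use $\E e_a^2\le C\int_0^{Ca}t\min\{1,a^dt^{-(d+1)/2}\}\,dt$.
\end{proof}

The elementary tensors behave differently. The Euler characteristic is recovered exactly by rounding $\hat\Phi_0^{0,0}$. For the volume of a regular set, counting black points gives a root mean square error $O(a^{(d+1)/2})$, by Kendall's variance formula \cite{kendall} and the Fourier decay estimate of \cite{BHI}. This classical exponent is also optimal among all estimators.

\begin{proposition}
In random position, $\sup_{K\in\Reg}\E|T-\Ha^d(K)|\ge ca^{(d+1)/2}$ for every estimator $T$.
\end{proposition}

\begin{proof}
Let $w$ be a small multiple of $\sqrt a$, and choose a maximal $2w$-separated set of unit vectors $u_i$. Let $h_i\ge0$ be a smooth bump of height $\eps w^2$ on the sphere, obtained by scaling a fixed profile to the $w$-neighborhood of $u_i$. Let $K$ have radial function $2+\sum_i\theta_ih_i$, with independent uniform $\theta_i\in\{0,1\}$. For a small constant $\eps$, this set is regular by the argument given for $K_h$. Each bump has volume at least $cw^{d+1}$.

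Fix $\xi\in\La^*\setminus\{0\}$ and let $u=\vartheta\xi/|\xi|$. Given $\vartheta$, the grid lies in hyperplanes orthogonal to $u$ with spacing $a/|\xi|$ and uniform offset. Some $u_i$ is within $2w$ of $u$, and its bump lies in the slab $|\langle y,u\rangle-2|\le Cw^2$. With probability at least $1/2$, this slab contains no grid point. In that case $\theta_i$ does not affect the image, and the conditional mean error is at least half the volume of the bump.
\end{proof}

\section{Application to smooth sets}\label{smooth}

Fix an integer $m\ge2$ and a number $L$ that is large in terms of $d,m,r,s$. Let $\Reg_m$ consist of the sets $K\in\Reg$ for which $b_K$ is of class $C^m$ on $\{|b_K|<1/2\}$, with all derivatives up to order $m$ bounded by $L$. We estimate $K$ by any $\tilde K\in\Reg_m$ that has the same image, and $\Phi_k^{r,s}(K)$ by $\Phi_k^{r,s}(\tilde K)$.

To make the choice measurable, take the first suitable member of a sequence that is dense in $\Reg_m$ for the metric $\|b_K-b_{K'}\|_\infty$. There is one whenever no grid point lies on $\partial K$, hence almost surely in random position.

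\subsection{Sets with the same image}

\begin{lemma}\label{Lone}
If $K,K'\in\Reg$ have the same image, then
\[
\big|\Phi_k^{r,s}(K)-\Phi_k^{r,s}(K')\big|\le C\,\Ha^d(K\Delta K')\le C\int_{\partial K}|b_{K'}|\,d\Ha^n.
\]
\end{lemma}

\begin{proof}
Let $x\in\partial K$. On $[-1/4,1/4]$, the function $t\mapsto b_{K'}(x+t\nu(x))$ has a uniformly Lipschitz derivative and, by \eqref{crude}, differs from $t$ by at most $Ca$. For small $a$ its derivative is therefore at least $1/2$. It has a unique zero $t(x)$, and $|t(x)|\le2|b_{K'}(x)|$. Up to a null set, $K\Delta K'$ is the union of the segments from $x$ to $x+t(x)\nu(x)$. So its volume is comparable to $\int_{\partial K}|t(x)|\,\Ha^n(dx)$, which proves the second inequality.

Apply Proposition \ref{average} to $K_0=K\cap K'$. This set contains $x+\min\{t(x),0\}\nu(x)$, so $g(x)\le2|t(x)|$. On $K$, the function $d_{K_0}$ is at most $Ca$ and vanishes outside $K\Delta K'$. Thus $|\hat\Phi_k^{r,s}(K_0)-\Phi_k^{r,s}(K)|\le C\Ha^d(K\Delta K')$. The same holds with $K$ and $K'$ interchanged.
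\end{proof}

For $K\in\Reg_m$ and $x\in\partial K$, take orthonormal coordinates with origin $x$ and last axis $\nu(x)$. In a neighborhood of fixed size, $K$ is the set $\{y_d\le h(y')\}$, where $h(0)=0$, $\nabla h(0)=0$ and $\|h\|_{C^m}\le C$.

Choose finitely many points $v_i\in\R^n$ with $|v_i|\le1/2$ such that no nonzero polynomial of degree less than $m$ vanishes at all of them. By continuity there is an $\eta\in(0,1/2)$ with the following property. If $|z_i-v_i|\le\eta$ for all $i$, then the coefficients of every polynomial $q$ of degree less than $m$ are bounded by $C\max_i|q(z_i)|$.

Given a constant $C_0$, we say that the grid \emph{resolves $K$ at $x$ on the scale $w$} if each of the sets
\[
\{y\mid|y'-wv_i|\le\eta w,\ |y_d-h(y')|\le C_0w^m\}
\]
contains a black and a white point. Scales are always taken below a small constant.

\begin{lemma}\label{interp}
Let $K,K'\in\Reg_m$ have the same image, and suppose that the grid resolves $K$ at $x$ on the scale $w$. Then $\Psi(y')=b_{K'}(y',h(y'))$ satisfies $|D^j\Psi(0)|\le Cw^{m-j}$ for $0\le j<m$. In particular, $|b_{K'}(x)|\le Cw^m$.
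\end{lemma}

\begin{proof}
By \eqref{crude}, $\partial K\subseteq\{|b_{K'}|<1/2\}$, so $\|\Psi\|_{C^m}\le C$. The function $b_{K'}$ is $1$-Lipschitz, nonpositive at black points and positive at white points. Hence the ball $|y'-wv_i|\le\eta w$ contains a point with $\Psi\le C_0w^m$ and a point with $\Psi\ge-C_0w^m$. It therefore contains a point $wz_i$ with $|\Psi(wz_i)|\le C_0w^m$. The Taylor polynomial $q$ of degree $m-1$ of $z\mapsto\Psi(wz)$ at $0$ then satisfies $|q(z_i)|\le Cw^m$ for all $i$. So all its coefficients are at most $Cw^m$.
\end{proof}

\subsection{Grids in random position}

\begin{lemma}\label{shell}
Let $K\in\Reg_m$ and $x\in\partial K$. For a suitable constant $C_0$, a grid in random position fails to resolve $K$ at $x$ on the scale $w$ with probability at most $Ca^dw^{-m-n}$.
\end{lemma}

\begin{proof}
Let $t=w^m$ and let $P$ be the Taylor polynomial of $h$ of degree $m-1$ at $0$. For $|y'|\le w$ we have $|\nabla P|\le1/4$ and $|h-P|\le C_2t$ with a constant $C_2$. Fix nonzero smooth functions $\psi_0,\psi_1\ge0$, with $\psi_0$ supported in the ball of radius $\eta$ about $v_i$, and $\psi_1$ supported in $(C_2,C_2+1)$ or in $(-C_2-1,-C_2)$. Put
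\[
f(y)=\psi_0(y'/w)\,\psi_1\big((y_d-P(y'))/t\big),\qquad S=a^d\sum_{z\in\Gamma}f(z).
\]
If $S>0$, there is a white or a black point, respectively, of the required kind with $C_0=2C_2+1$. It thus suffices to bound $\Pb(S=0)$.

We have $\E S=\int f=cw^nt$. As a function of $\tau$, $S$ has Fourier coefficients $\hat f(\vartheta\xi/a)$, $\xi\in\La^*$. Writing $du$ for the uniform distribution on the unit sphere, Parseval's identity gives
\[
\operatorname{Var}S=\sum_{\xi\in\La^*\setminus\{0\}}A(|\xi|/a),\qquad A(\lambda)=\int|\hat f(\lambda u)|^2\,du.
\]
We claim that
\begin{equation}\label{decay}
A(\lambda)\le Ct^2w^n\lambda^{-n}(1+t\lambda)^{-2}.
\end{equation}
With $Y(z)=(z,P(z))$, we have $|\hat f(\lambda u)|=t\,|\hat\psi_1(t\lambda u_d)|\,|I(\lambda u)|$, where
\[
I(\lambda u)=\int_{\R^n}\psi_0(z/w)\,e^{-2\pi i\lambda\langle u,Y(z)\rangle}\,dz.
\]
If $|u'|\ge1/2$, the phase $\langle u,Y(z)\rangle$ has gradient of length at least $1/4$ and bounded derivatives of all orders. Repeated integration by parts gives $|I(\lambda u)|^2\le Cw^{2n}(1+w\lambda)^{-n-2}$. As $t\le w$, the contribution of these directions satisfies \eqref{decay}.

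If $|u'|\le1/2$, then $|\hat\psi_1(t\lambda u_d)|^2\le C(1+t\lambda)^{-2}$. Choose a smooth function $\zeta\ge0$ on the sphere that equals $1$ for $|u'|\le1/2$ and vanishes for $|u_d|\le1/2$. The direction of a chord $Y(z)-Y(\bar z)$ has last coordinate at most $1/4$ in absolute value. So the critical points of $u\mapsto\langle u,Y(z)-Y(\bar z)\rangle$ stay at a fixed distance from the support of $\zeta$. Expanding the square and integrating by parts on the sphere, we obtain
\[
\int\zeta(u)|I(\lambda u)|^2\,du\le C\iint\frac{\psi_0(z/w)\psi_0(\bar z/w)}{(1+\lambda|z-\bar z|)^{n+1}}\,dz\,d\bar z\le Cw^n\lambda^{-n}.
\]
This proves \eqref{decay}.

Summation by parts in \eqref{sum} gives $\sum_{\xi\ne0}|\xi|^{-n}(1+t|\xi|/a)^{-2}\le Ca/t$. Hence $\operatorname{Var}S\le Ca^dw^nt$, and Chebyshev's inequality yields $\Pb(S=0)\le Ca^d/(w^nt)$.
\end{proof}

\begin{thm}\label{smooththm}
Let the grid be in random position and let $\alpha_m=md/(m+d-1)$. For all $K\in\Reg_m$ and all $k,r,s$,
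\[
\E\,\Ha^d(K\Delta\tilde K)\le Ca^{\alpha_m}\qquad\text{and}\qquad\E\big|\Phi_k^{r,s}(\tilde K)-\Phi_k^{r,s}(K)\big|\le Ca^{\alpha_m}.
\]
No estimator of the set improves the order of the first bound uniformly on $\Reg_m$. Every estimator of a non-elementary tensor has mean error at least $ca^d$ for some $K\in\Reg_m$. In particular, the optimal exponent for these tensors tends to $d$ as $m\to\infty$.
\end{thm}

\begin{proof}
Lemmas \ref{interp} and \ref{shell} give $\Pb(|b_{\tilde K}(x)|>t)\le Ca^dt^{-(m+n)/m}$ for $x\in\partial K$ and $t$ below a constant. For larger $t$ the probability vanishes by \eqref{crude}. Hence $\E|b_{\tilde K}(x)|\le Ca^{\alpha_m}$, and Lemma \ref{Lone} gives both upper bounds.

For the first lower bound, consider $K_h$ with $h(y')=\eps w^m\sum_i\theta_i\chi((y'-q_i)/w)$ and independent uniform $\theta_i\in\{0,1\}$. For a small constant $\eps$, these sets belong to $\Reg_m$. Let $w$ be of order $a^{d/(m+n)}$, with $w^{m+n}\le a^d/2$. Each of the $w^{-n}$ bumps has volume $cw^{m+n}\le a^d/2$, so it misses the grid with probability at least $1/2$. When it does, $\theta_i$ is independent of the data, and on average any estimator misclassifies half of the bump. The total mean error is at least $cw^m$.

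For the second, \eqref{expand} shows that $\Phi_k^{r,s}(K)\ne0$ for some regular set $K$ with $C^\infty$ boundary. As $\rho$ and $L$ are large, $K$ and $(1+ca^d)K$ lie in $\Reg_m$. For small $c$ their symmetric difference has volume at most $a^d/2$, so their images agree with probability at least $1/2$. Their tensors differ by an amount of order $a^d$, because $\Phi_k^{r,s}$ is homogeneous of degree $k+r\ge1$.
\end{proof}

\begin{remark}\label{local}
The same integration gives $\E|D^j\Psi(0)|\le Ca^{(m-j)d/(m+n)}$ for $j<m$, where $\Psi$ is formed with $K'=\tilde K$. The cases $j=1$ and $j=2$ control the errors in the normal and in the second fundamental form at $x$. For $C^3$ surfaces in $\R^3$, the mean errors are $O(a^{6/5})$ and $O(a^{3/5})$.
\end{remark}

\subsection{Grids in arbitrary position}

For positively curved bodies, grid points near the boundary can be found one coordinate at a time. This is the device that Bambah and Chowla \cite{BC} used for sums of two squares.

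\begin{lemma}\label{greedy}
Let $G:\R^n\to\R$ be such that $G-c|\cdot|^2$ and $C|\cdot|^2-G$ are convex. Let $0<\ell^2\le H$ and $\min G\le E\le\min G+H$. Then every translate of $\ell\Z^n$ contains a point $z$ with
\[
|G(z)-E|\le C'\ell^2\,(H/\ell^2)^{2^{-n}},
\]
where $C'$ depends only on $c$, $C$ and $n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The function $G_1(z_1)=\min G(z_1,\cdot)$ has the same two convexity properties as $G$. Hence the interval $\{G_1\le E\}$ has length $O(\sqrt H)$, and $|G_1'|=O(\sqrt H)$ on it. If it is shorter than $\ell$, then $E-\min G=O(\ell^2)$, and a point of the translate nearest to the minimizer of $G$ will do. Otherwise the interval contains an admissible first coordinate $z_1$ within $\ell$ of its right endpoint. Then $0\le E-G_1(z_1)=O(\ell\sqrt H)$. Apply the induction hypothesis to $G(z_1,\cdot)$, with a multiple of $\ell\sqrt H$ in place of $H$.
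\end{proof}

\begin{thm}\label{every}
Let $K\in\Reg_m$ be convex, with principal curvatures bounded below by a fixed positive number, and let $\beta=2-2^{1-d}$. In every position of the grid, every $K'\in\Reg_m$ with the same image as $K$ satisfies
\[
\max_{\partial K}|b_{K'}|+\big|\Phi_k^{r,s}(K')-\Phi_k^{r,s}(K)\big|\le Ca^{\beta m/(m+2)}.
\]
\end{thm}

\begin{proof}
By \eqref{crude} and Lemma \ref{Lone}, we may assume that $\beta m>m+2$, and hence $m\ge3$. Let $w=a^{\beta/(m+2)}$. By Lemmas \ref{Lone} and \ref{interp}, it suffices to show that the grid resolves $K$ everywhere on the scale $w$. This follows if, for each $x_1\in\partial K$, we find a black and a white point within $\eta w$ of $x_1$ and within $Cw^m$ of $\partial K$.

Let $M=C_3/w$, with a large constant $C_3$. Multiply an orthonormal basis of $\nu(x_1)^\perp$ by $M$, and let $\ell_1,\dots,\ell_n$ be points of $\vartheta\La$ nearest to the resulting vectors. They span a hyperplane whose normal is within $C/M$ of $\nu(x_1)$. By the curvature bound, this hyperplane is parallel to the tangent plane at a point $x_2\in\partial K$ with $|x_2-x_1|\le C/M$.

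Choose a grid point $z_0$ at a depth $E_0\in[a,Ca]$ below this tangent plane. The points of $z_0+a\sum_i\Z\ell_i$ are grid points at the same depth. On the tangent plane, use coordinates with origin $x_2$ and the almost orthonormal basis $\ell_i/M$. These grid points then project to a translate of $aM\Z^n$.

Let $G$ be the depth of $\partial K$ below the tangent plane. Near the origin, $G$ is bounded in $C^3$ and its Hessian is uniformly positive definite. We extend it to $\R^n$ by cutting off its difference from its quadratic Taylor polynomial outside a small fixed neighborhood. As $(aM)^2\le a$, Lemma \ref{greedy} applies with $\ell=aM$ and $H=Ca$. Its error term is at most $t=CM^2a^\beta$, and $t=O(w^m)=o(a)$.

The levels $E=E_0-2t$ and $E=E_0+2t$ give a black and a white point, both within $3t$ of $\partial K$ and within $C\sqrt a$ of $x_2$. Since $\sqrt a=o(w)$, they are within $\eta w$ of $x_1$ if $C_3$ is large enough.
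\end{proof}

For a planar $C^\infty$ convex body with positive curvature, the image thus determines the area, the perimeter and all other Minkowski tensors up to $O(a^{3/2-\eps})$ for every $\eps>0$, among sets with the same bounds on derivatives. For the area of a disk, this is the precision that the Gauss circle conjecture predicts for point counting. In no dimension can the exponent in Theorem \ref{every} exceed $2$. Indeed, for an integer $N$ near $4a^{-2}$, the centered balls with squared radii $a^2N$ and $a^2(N+\frac12)$ contain the same points of $a\Z^d$.

\section{Comparison to known results}\label{known}

For general regular sets, we are not aware of an earlier superlinear error bound for any non-elementary tensor. Linear bounds for intrinsic volumes are proved in \cite{HKS} and, by persistent homology, in \cite{EP,CC}. The results of \cite{CC} cover much less regular sets and arbitrary Hausdorff approximations, for which the linear rate is optimal. The least squares estimator of \cite{HKP} is also a fixed linear combination of the quantities $\mathcal V_R^{r,s}$, so Theorem \ref{upper} applies to it when these are evaluated exactly. Planar estimators are surveyed in \cite{CLR}. The curvature bounds of order $a^{1/3}$ in \cite{CLL} hold in every position, whereas Remark \ref{local} concerns the mean error.

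The exponent $2d/(d+1)$ is familiar from lattice point theory. It is Hlawka's exponent for point counting in smooth convex bodies of positive curvature \cite{hlawka}, and Remark \ref{det} gives the same precision for all Minkowski tensors. It also governs the convex hull of the black points. This was shown by B\'ar\'any and Larman for balls \cite{BL}, by B\'ar\'any and Matou\v sek for the area of smooth planar convex bodies in random position \cite{BM}, and by Binh and Reitzner for the mean width of smooth convex bodies \cite{BR}. Our use of the flatness theorem comes from this line of work. The lower bounds there concern the convex hull only, and the negative results of \cite{svane} concern local algorithms only. Theorem \ref{lowerthm} also rules out every bias correction and every global method.

Hall and Raimondo \cite{HR1,HR2} discovered that a planar curve can be located from gridded data with an average error well below the pixel size. They obtained rates for local linear approximation that are optimal up to logarithms. The rate $a^{\alpha_m}$ in Theorem \ref{smooththm} equals the known rate for reconstruction from $a^{-d}$ independent random points \cite{KT}. Lemma \ref{shell} is an analogue, for thin curved shells, of B\'ar\'any's bound on the probability that a convex body misses a random lattice \cite{barany}. The reduction of lower bounds to two mixtures, or to independent bumps, is standard in statistics \cite{tsybakov}. What Proposition \ref{key} adds is a pair of mixtures whose images have exactly the same distribution.

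Several questions remain. For $2<m<\infty$, we only locate the optimal exponent for the non-elementary tensors in the interval $[\alpha_m,d]$, and we give no efficient algorithm for finding $\tilde K$. Corollary \ref{main} leaves a factor $\sqrt{\log(1/a)}$ in the root mean square error for $d=3$. Finally, \eqref{intro} does not extend to all sets of positive reach. Cutting a corner of size $ca$ off a cube changes its mean width by an amount of order $a$, but for small $c$ it leaves the image unchanged with probability at least $1/2$.

\end{document}
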